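# Persistent coherence and a shift-free Ramsey signal in an interacting Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that mean-field dephasing, asymmetric two-body loss, quantum phase diffusion and the collisional shift of a two-component Bose gas can be removed together without erasing the response to a static detuning. Spin rotations are synchronized with a modulation of the density. For the multimode master equation with a mode cutoff, we prove that the visibility tends to one as the cycle is shortened, at any temperature. If the density varies by a factor $R\ge3$, the largest signal fraction compatible with this cancellation is $(R-1)/(R+3)$. In a scale-invariant planar gas, a randomized cycle has exactly zero collisional shift at any pulse spacing. Without a cutoff, a leading-order calculation with ideal pulses predicts an initial decay time of at least 70 s in echo operation for the $^{87}$Rb condensate in which a coherence time of 2.8 s was reported.

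---

The sensitivity of an atom interferometer grows with the time for which it stays coherent [1]. In a trapped Bose-Einstein condensate (BEC) this time is limited by collisions. Egorov *et al.* [2] synchronized a spin echo with the mean-field revivals of a two-component $^{87}$Rb condensate. They recorded a visibility of 0.75 at 1.5 s and inferred a coherence time of 2.8 s, to our knowledge still the longest for a condensate on this clock transition. The echo cancels a static detuning, however, and without it the fringes decayed in 1.3 s. Revivals have since been used for spin squeezing [3]. Li *et al.* [4] identified the random collisional phase caused by stochastic atom loss [5] as a fundamental limit on Ramsey coherence.

These effects can be reduced by tuning the interactions to zero [6], by using a dilute thermal gas [7], or with state-dependent traps [8]. Multi-second Zeeman coherence is possible within $F=1$, where collisions are rotationally invariant [9]. Closest to our approach, Jaksch, Cirac and Zoller [10] proposed pulse trains that switch off the spin nonlinearity of a condensate, and dynamical decoupling has been applied to $^{87}$Rb condensates [11]. Standard sequences cancel terms quadratic in the spin and keep up to $1/\sqrt3$ of a static signal [12]. But the dominant collisional term in $^{87}$Rb is linear in the spin. It rotates exactly as the signal does, so pulses alone cannot separate the two.

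In this paper we separate them by using the density: collisions accumulate in proportion to it, while the signal does not. We prove that a suitable cycle removes all two-body effects on the spin, find the optimal cycle, and calculate the decoherence left at a finite pulse rate. We draw on polyhedral averaging [13], randomized decoupling [14] and the scaling transformation of trapped gases [15]. The idea is a counterpart of quantum lock-in detection [16], where the signal is the modulated quantity. We report no experiment or simulation, and the coherence times we obtain are predictions.

Two states $|1\rangle$ and $|2\rangle$ share a harmonic trap in $d$ dimensions. As in Ref. [2], the gas obeys

$$
\dot\rho=-\frac i\hbar[H,\rho]+\sum_{a,b}\frac{\gamma_{ab}}2\int d^dx\;\mathcal D[\psi_a\psi_b]\rho, \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The Hamiltonian contains the motion in the trap, the detuning $\Delta$, spatially uniform pulses, and the interaction $\frac12\sum_{ab}g_{ab}\int\psi_a^\dagger\psi_b^\dagger\psi_b\psi_a$. Put $G_{ab}=g_{ab}-i\hbar\gamma_{ab}/2$. Elastic and inelastic collisions of atoms $i$ and $j$ are then both described by

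$$
W_{ij}=\delta(\mathbf x_i-\mathbf x_j)\Big\{G_0+G_1\,\mathbf u\cdot\mathbf J+G_2\big[(\mathbf u\cdot\mathbf J)^2-\tfrac13\mathbf J^2\big]\Big\}. \tag{2}
$$

Here $\mathbf J=(\boldsymbol\sigma_i+\boldsymbol\sigma_j)/2$ has spin 1 for colliding bosons, and

$$
G_0=\frac{G_{11}+G_{12}+G_{22}}3,\qquad G_1=\frac{G_{22}-G_{11}}2,\qquad G_2=\frac{G_{11}+G_{22}}2-G_{12}.
$$

We define $g_0$, $g_1$ and $\gamma_0$ in the same way. In the laboratory $\mathbf u=\hat{\mathbf z}$. We work in the frame that follows the pulses, where $\mathbf u(t)$ is a unit vector that can be steered at will.

To modulate the density, choose a scale factor $\lambda(t)$ and trap frequencies $\omega_k^2(t)=\omega_{0k}^2/\lambda^4-\ddot\lambda/\lambda$. The substitution [15]

$$
\psi(\mathbf x)=\lambda^{-d/2}e^{im\dot\lambda x^2/2\hbar\lambda}\,\tilde\psi(\mathbf x/\lambda)
$$

transforms Eq. (1) exactly into an equation of the same form, with one-body and two-body terms

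$$
\frac{h_0}{\lambda^2}+\frac{\hbar\Delta}2\,\mathbf u\cdot\boldsymbol\sigma\qquad\text{and}\qquad w\,W_{ij},\quad w=\lambda^{-d}. \tag{3}
$$

Here $h_0$ is the oscillator Hamiltonian with frequencies $\omega_{0k}$. The density factor $w$ multiplies the collisions but not the detuning.

The sequence consists of cycles of duration $t_c$. With a bar denoting the time average over one cycle, we require

$$
\overline{w\,\mathbf u}=0,\qquad \overline{w\,u_\alpha u_\beta}=\tfrac13\,\overline w\,\delta_{\alpha\beta}. \tag{4}
$$

Then $\overline{wW}=\overline w\,W^0$, where $W^0_{ij}=G_0\delta(\mathbf x_i-\mathbf x_j)$ does not depend on spin. The signal is governed by a different average, $\boldsymbol\kappa=\overline{\mathbf u}$. Cycles may differ from one another, provided each satisfies Eq. (4) with the same $\boldsymbol\kappa$.

We first show that Eq. (4) protects the full many-body state. Restrict the motion to any finite set of comoving modes. Initially at most $N_0$ atoms share one spinor $|\chi(0)\rangle$, and their motional state and number distribution are arbitrary. The ideal spinor is $|\chi(t)\rangle=e^{-it\Delta\boldsymbol\kappa\cdot\boldsymbol\sigma/2}|\chi(0)\rangle$. The operator $Q=\sum_iq_i$, with $q=1-|\chi(t)\rangle\langle\chi(t)|$, counts the atoms that have left it. Take constants such that, at all times,

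$$
\|h_0\|/\lambda^2\le\hbar\omega_c,\qquad N_0\|wW\|\le\hbar U,\qquad N_0\|w(W-W^0)\|\le\hbar U_a,
$$

and set $\Lambda=\omega_c+|\Delta|+U$ and $\Lambda_a=|\Delta|+U_a$. After any whole number of cycles,

$$
\langle Q(T)\rangle\le4N_0\Lambda\Lambda_a\,t_c\,T,\qquad \mathcal V(T)\ge1-\frac{2\langle Q(T)\rangle}{\langle N(T)\rangle}. \tag{5}
$$

The visibility $\mathcal V$ is that of the ensemble-averaged fringe, read out with the ideal spin on the equator, so it includes phase diffusion. The second inequality holds because the component of $\sum_i\boldsymbol\sigma_i$ along the ideal spin is $N-2Q$.

To prove the first inequality, consider a $k$-body observable $\sum_IA_I$, where $I$ runs over sets of $k$ atoms. In the Heisenberg generator $\mathcal L$, the term $L^\dagger(\cdot)L$ cancels the anticommutator for every lost pair disjoint from $I$. The collisional part of $\mathcal L$ therefore acts as

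$$
A_I\ \mapsto\ \frac{iw}\hbar\sum_{\substack{i<j\\ \{i,j\}\cap I\ne\emptyset}}\big(W_{ij}^\dagger A_I-A_IW_{ij}\big). \tag{6}
$$

Call the sum of the norms of the terms of an observable its size. At most $kN_0$ pairs meet $I$, so $\mathcal L$ multiplies the size by at most $2k(\omega_c+|\Delta|/2+U)$.

Write $\mathcal L=\mathcal L_0+\mathcal A$, where $\mathcal L_0$ has $W^0$ in place of $W$ and $\Delta\boldsymbol\kappa$ in place of $\Delta\mathbf u$. Both $h_0$ and $W^0$ commute with every $q_i$, and the precession cancels $\dot Q$. Hence

$$
\dot Q+\mathcal L_0Q=-w\gamma_0\sum_{i<j}\delta(\mathbf x_i-\mathbf x_j)(q_i+q_j)\le0. \tag{7}
$$

Let $\mathcal B(t)=\int_0^t\mathcal A\,dt'$. By Eq. (4) it vanishes at every cycle boundary, so it can be evaluated by integrating over at most $t_c/2$. Since $\mathcal A$ multiplies the size of a one-body observable by at most $2\Lambda_a$, the one- and two-body terms of $\mathcal BQ$ have total size at most $N_0\Lambda_at_c$. Using Eq. (7) and $\|\dot q\|\le|\Delta|/2$, we obtain

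$$
\begin{aligned}
\frac d{dt}\langle Q-\mathcal BQ\rangle&=\langle\dot Q+\mathcal L_0Q\rangle-\langle\mathcal B\dot Q\rangle-\langle\mathcal L\mathcal BQ\rangle\\
&\le N_0\Lambda_at_c\Big[\tfrac12|\Delta|+4\big(\omega_c+\tfrac12|\Delta|+U\big)\Big]\le4N_0\Lambda\Lambda_at_c.
\end{aligned} \tag{8}
$$

Integration with $\langle Q(0)\rangle=0$ and $\mathcal B(T)=0$ proves Eq. (5).

Equation (6) also gives $\langle N(T)\rangle\ge\langle N(0)\rangle e^{-2UT}$ for every $t_c$, so $\mathcal V\to1$ as $t_c\to0$. Moreover, $\langle Q\rangle$ bounds the probability that even one survivor has left $|\chi\rangle$. In the limit the survivors form a coherent spin state that precesses at exactly $\kappa\Delta$, with no collisional shift and only projection noise. Atoms are still lost at random, but their loss no longer affects the spin of those that remain. This removes the mechanism of Ref. [4]. No mean-field, single-mode or zero-temperature approximation has been made.

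Conditions (4) are also necessary if $G_1,G_2\ne0$ and the ideal spin precesses. To see this, take two atoms in one mode. As $t_c\to0$ their no-loss amplitude evolves under $\hbar\Delta\boldsymbol\kappa\cdot\mathbf J+\overline{wW}$. It stays proportional to $|\chi(t),\chi(t)\rangle$ only if all these vectors are eigenvectors of the $3\times3$ matrix $\overline{wW}$. There are infinitely many of them, so three share an eigenvalue. Any three are linearly independent, by the Vandermonde determinant. Thus $\overline{wW}$ is a multiple of the identity. Its rank-1 and rank-2 tensor parts must vanish separately, which is Eq. (4).

We next find how much signal can survive. If $1\le w\le R$, the supremum of $\kappa$ over all cycles satisfying Eq. (4), pulsed or continuous, is

$$
\kappa_*=\begin{cases}\dfrac{R-1}{2\sqrt{3R}},&1\le R\le3,\\[2ex]\dfrac{R-1}{R+3},&R\ge3.\end{cases} \tag{9}
$$

For the upper bound, let $y$ be the component of $\mathbf u$ along $\boldsymbol\kappa$. Put $b=\min(1,\sqrt{R/3})$, so that $\kappa_*=(R-1)b/(R+3b^2)$, and define

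$$
P(y)=y-\kappa_*+c\,(3by+1)^2,\qquad c=\frac{\kappa_*}{1+3b^2}.
$$

Equation (4) gives $\overline{wP}=0$. We claim that $R(y-\kappa_*)\le wP(y)$ for $|y|\le1$. The inequality is linear in $w$ and evident at $w=R$. At $w=1$ it follows from

$$
P(y)-R(y-\kappa_*)=\begin{cases}9cb^2(y-b)^2,&R\le3,\\ c\,(1-y)(4R-3-9y),&R\ge3,\end{cases} \tag{10}
$$

which is nonnegative. Averaging the claim over the cycle gives $\kappa\le\kappa_*$.

To reach the bound, spend a fraction $R/(R+3b^2)$ of the cycle at $(w,y)=(1,b)$ and the rest at $(R,-1/(3b))$. Divide each part equally among three azimuths $120^\circ$ apart. Then $\overline{wy}=0$, $\overline{wy^2}=\overline w/3$ and $\overline y=\kappa_*$. The threefold symmetry supplies the other components of Eq. (4). Smoothing the steps of $w$ while keeping $\int w\,dt$ fixed in each interval preserves Eq. (4) and changes $\kappa$ arbitrarily little.

For $R\ge3$ the optimal cycle is simple. Pulses of $109.5^\circ$ move $\mathbf u$ among the vertices $\mathbf u_0,\dots,\mathbf u_3$ of a regular tetrahedron. The gas spends a time $\tau$ at $\mathbf u_0$ at low density and a time $\tau/R$ at each other vertex at high density. The compression raises the mean loss rate by the factor $\overline w=4R/(R+3)<4$. At constant density $\kappa_*=0$, so the modulation is indispensable. For $R>3+2\sqrt3\approx6.5$ the retained signal exceeds the $1/\sqrt3$ of sequences that cancel only $G_2$ [12], and it tends to the full Ramsey signal at large $R$.

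In two dimensions the shift can be canceled at any pulse spacing. There $w=\lambda^{-2}$. At $\Delta=0$, the change of variable $ds=w\,dt$ removes $\lambda$ from Eq. (3) altogether, so the density modulation causes no heating. Each vertex occupies the same interval $\tau$ of $s$. Now draw the order of the four vertices uniformly and independently in each cycle, and prepare the spins along $\mathbf u_1$. A $120^\circ$ rotation about $\mathbf u_1$ permutes the vertices, so it preserves both the initial state and the distribution of sequences. The mean spin therefore stays parallel to $\mathbf u_1$. The mean error signal, its component along $\mathbf u_0\times\mathbf u_1$, vanishes exactly at $\Delta=0$ for every $\tau$, atom number and temperature. Starting along $\mathbf u_1$ rather than perpendicular to $\mathbf u_0$ reduces the ideal slope only by the factor $\sqrt8/3=0.94$.

The constants in Eq. (5) depend on the mode cutoff, and in the continuum fast pulses can excite high momenta. To obtain numbers we therefore calculate the decoherence of the randomized tetrahedral cycle without a cutoff. We treat the modulated planar gas and a static three-dimensional gas ($w=1$, $s=t$), the latter being a direct replacement for spin echo.

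This part is perturbative. We take $\Delta=0$, instantaneous pulses and a zero-temperature Thomas-Fermi condensate with chemical potential $\mu$ at $w=1$. We use Bogoliubov theory to second order in $\eta=g_1/g_0$, assuming $|\eta|\mu\tau/\hbar\ll1$. We omit $G_2$ and $\operatorname{Im}G_1$, which the cycle also averages to zero and which are at most a few percent of $g_1$ for the parameters of Ref. [2].

Quantize the spin along its ideal direction. The part of Eq. (2) that flips a spin is $\frac12g_1u_+O$, with $u_+=u_x+iu_y$ and $O=\int\psi_\downarrow^\dagger\psi_\uparrow^\dagger\psi_\uparrow\psi_\uparrow$. The random function $u_+$ has zero mean and is uncorrelated between cycles. For intervals $j$ and $k$ of one cycle, the mean of $u_{+j}u_{+k}^*$ is $\frac89\delta_{jk}-\frac29$. The mean squared Fourier transform per cycle is thus

$$
F(\omega)=\frac8{9\omega^2}\Big[16\sin^2\frac{\omega\tau}2-\sin^22\omega\tau\Big].
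$$

Squaring the first-order flip amplitude gives $2\langle Q\rangle/N=\Gamma_s s$, where

$$
\Gamma_s=\frac1{8\tau}\int_0^\infty S(\omega)F(\omega)\,d\omega,\qquad S(\omega)=\frac{g_1^2}{\hbar^2N}\sum_f|\langle f|O|0\rangle|^2\delta(\omega-\omega_f). \tag{11}
$$

Here $|0\rangle$ is the polarized ground state and $\hbar\omega_f$ is the excitation energy of $|f\rangle$. We need three properties of the filter:

$$
F\le3\omega\tau^3,\qquad\int_0^\infty\!F\,d\omega=\frac{8\pi\tau}3,\qquad\int_0^\infty\!\sqrt\omega\,F\,d\omega=\frac{56}9\sqrt{2\pi\tau}. \tag{12}
$$

For the first, write $F=128\zeta^4(5-8\zeta^2+4\zeta^4)/(9\omega^2)$ with $\zeta=|\sin(\omega\tau/2)|\le\omega\tau/2$, and use $\zeta(5-8\zeta^2+4\zeta^4)<1.63$ on $[0,1]$. The others follow because $\int_0^\infty(1-\cos v)v^{-p}dv$ equals $\pi/2$ for $p=2$ and $\sqrt{2\pi}$ for $p=3/2$.

The spectrum has a mean-field part and a quantum part. In the former, $O\simeq\int n^{3/2}\psi_\downarrow^\dagger$ creates one spin wave. Its Hamiltonian $K=h_0+g_0n-\mu\ge0$ annihilates $\sqrt n$, which implies $\langle f\sqrt n|K|f\sqrt n\rangle=(\hbar^2/2m)\int n|\nabla f|^2$. The Thomas-Fermi profile has $g_0\partial_kn=-m\omega_{0k}^2x_k$ and $m\omega_{0k}^2\langle x_k^2\rangle=2\mu/(d+4)$. Therefore

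$$
\int\omega S_{\rm mf}\,d\omega=\frac{g_1^2}{2m\hbar N}\int n|\nabla n|^2=\frac{\eta^2\mu}{(d+4)\hbar}\sum_k\omega_{0k}^2. \tag{13}
$$

With Eq. (12), this sum rule bounds the contribution of all spin-wave modes, including any that resonate with the pulses.

The quantum part, $\int\sqrt n\,\psi_\downarrow^\dagger\,\delta\hat n$, creates a spin wave of energy $e_k=\hbar^2k^2/2m$ and a phonon of energy $E_k=\sqrt{e_k(e_k+2g_0n)}$. Its weight is the structure factor $e_k/E_k$. In the local density approximation,

$$
S_{\rm q}=\frac{g_1^2n}{\hbar}\int\frac{d^dk}{(2\pi)^d}\frac{e_k}{E_k}\,\delta(\hbar\omega-e_k-E_k)=\frac{g_1^2n}\hbar\,\frac{e\,\nu_d(e)}{\hbar\omega+g_0n}\le\frac{g_1^2n}{2\hbar}\,\nu_d\Big(\frac{\hbar\omega}2\Big), \tag{14}
$$

where $e=\hbar^2\omega^2/[2(\hbar\omega+g_0n)]$ and $\nu_d$ is the free-particle density of states. For $d=3$ the last expression is $4na_1^2\sqrt{\hbar\omega/m}$, with $a_1=(a_{22}-a_{11})/2$. For $d=2$ it is $g_1^2nm/(4\pi\hbar^3)$. Averaging over the cloud replaces $n$ by $n_{\rm av}=4n(0)/(d+4)$.

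Combining Eqs. (11)–(14) gives the laboratory rates $\Gamma=\overline w\,\Gamma_s$:

$$
\Gamma_{\rm 3D}\le\frac3{56}\frac{\eta^2\mu}\hbar\,\tau^2\sum_k\omega_{0k}^2+\frac{28}9\,n_{\rm av}a_1^2\sqrt{\frac{2\pi\hbar}{m\tau}}, \tag{15}
$$

$$
\Gamma_{\rm 2D}\le\frac{\eta^2\,\overline w\mu}\hbar\Big[\frac{(\omega_0\tau)^2}8+\frac{\tilde g}{18}\Big]. \tag{16}
$$

The planar trap is isotropic and $\tilde g=mg_0/\hbar^2$. The second term of Eq. (15) becomes the actual rate at small $\tau$, so there is an optimal pulse spacing. It describes collisions that draw energy from the drive, like those seen between dressed states [17].

Symmetrized loss can only lower $Q$, by Eq. (7), and we assume that the condensate follows it adiabatically. Both bounds are proportional to the density, as is the loss rate $\Gamma_{\rm loss}=\overline w\gamma_0n_{\rm av}$. The ratio $\alpha$ of the bound to $\Gamma_{\rm loss}$ is therefore constant in time. Even if no flipped atom is ever lost, $2\langle Q\rangle\le\int\Gamma N\,dt\le\alpha(N_0-N)$, so

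$$
\mathcal V(T)\ge1-\alpha\Big[\frac{N_0}{N(T)}-1\Big],\qquad\frac{N_0}{N(T)}=\Big[1+\frac{2\Gamma_{\rm loss}(0)\,T}{d+2}\Big]^{(d+2)/2}. \tag{17}
$$

The second relation uses $n_{\rm av}\propto N^{2/(d+2)}$.

We evaluate these results for the condensate of Ref. [2]. It has trap frequencies $(97,97,11.69)$ Hz, $\mu/h=582$ Hz and scattering lengths $(a_{11},a_{12},a_{22})=(100.4,97.99,95.57)$ Bohr radii. Its loss coefficients are $(\gamma_{11},\gamma_{12},\gamma_{22})=(0,1.51,8.1)\times10^{-14}\ \mathrm{cm^3/s}$. These give $|\eta|=0.0246$, $n_{\rm av}\approx4.3\times10^{13}\ \mathrm{cm^{-3}}$, $\Gamma_{\rm loss}(0)=1.38\ \mathrm s^{-1}$ and

$$
\Gamma_{\rm 3D}\le\big[0.089\,(\tau/\mathrm{ms})^2+0.0047\,(\tau/\mathrm{ms})^{-1/2}\big]\ \mathrm s^{-1}. \tag{18}
$$

At $\tau=0.2$ ms the expansion parameter is 0.018 and the initial decay time $1/\Gamma_{\rm 3D}$ is at least 70 s. Equation (17) gives $\mathcal V\ge0.96$ at 1.5 s and $\mathcal V\ge0.90$ at 2.8 s, and the readout need not be timed to a revival. For comparison, Ref. [2] measured 0.75 at 1.5 s, a value that includes technical noise. Its quantum-noise model, the closer comparison, gave a normalized spin length of 0.924. The gain does not come from dilution: 22% of the atoms survive to 1.5 s, against 25% in that experiment.

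For a planar Ramsey interferometer take $R=9$, so that $\kappa_*=2/3$, and the same mean interaction energy, $\overline w\mu/h=582$ Hz. With $\omega_0/2\pi=20$ Hz, $\omega_0\tau=0.3$ and $\tilde g=0.24$ (10 kHz transverse confinement), the cloud holds about $10^3$ atoms. Equation (16) gives $1/\Gamma_{\rm 2D}\ge18$ s. With $\Gamma_{\rm loss}(0)=1.64\ \mathrm s^{-1}$, Eq. (17) gives $\mathcal V\ge0.89$ at 1.3 s, the Ramsey decay time of Ref. [2].

These estimates exclude technical noise, three-body loss and reheating by collision products. The pulses must be much shorter than the intervals between them, and hence much shorter than the 0.7 ms used in Ref. [2]. Independent angle errors of rms size $\theta$ cost about $\theta^2/3$ in visibility per pulse, so 2 mrad errors cost 0.01 over 7500 pulses. Rapid scaling requires an accurately harmonic potential of either sign. In a real planar gas the quantum anomaly [18] changes the couplings by a relative amount of order $\tilde g\ln R/2\pi$. The exact cancellation above neglects this correction, which would have to be allowed for in the timing.

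In conclusion, we have shown that collisional decoherence of a two-component condensate can be removed without giving up a static signal. The conditions of Eq. (4) are necessary and sufficient in the fast-cycle limit at fixed cutoff, and Eq. (9) gives the largest signal that they allow. A randomized tetrahedral cycle eliminates the collisional shift of a scale-invariant planar gas at any pulse spacing. In the continuum, leading-order theory predicts that the visibility of the condensate of Ref. [2] can be held above 0.9 until 90% of its atoms are gone. Testing this prediction will require faster and more accurate pulses than that experiment used.

---

[1] A. D. Cronin, J. Schmiedmayer, and D. E. Pritchard, Rev. Mod. Phys. **81**, 1051 (2009).

[2] M. Egorov *et al.*, Phys. Rev. A **84**, 021605(R) (2011); arXiv:1012.3813.

[3] T. Laudat *et al.*, New J. Phys. **20**, 073018 (2018).

[4] Y. Li *et al.*, Phys. Rev. Lett. **125**, 123402 (2020); arXiv:2004.02492.

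[5] A. Sinatra and Y. Castin, Eur. Phys. J. D **4**, 247 (1998).

[6] T. Petrucciani *et al.*, arXiv:2504.17391.

[7] C. Deutsch *et al.*, Phys. Rev. Lett. **105**, 020401 (2010).

[8] K. Pawłowski, M. Fadel, P. Treutlein, Y. Castin, and A. Sinatra, Phys. Rev. A **95**, 063609 (2017).

[9] S. Palacios *et al.*, New J. Phys. **20**, 053008 (2018); arXiv:1707.09607.

[10] D. Jaksch, J. I. Cirac, and P. Zoller, Phys. Rev. A **65**, 033625 (2002); arXiv:cond-mat/0110494.

[11] H. Edri *et al.*, arXiv:2003.13101.

[12] J. S. Waugh, L. M. Huber, and U. Haeberlen, Phys. Rev. Lett. **20**, 180 (1968); J. Choi *et al.*, Phys. Rev. X **10**, 031002 (2020).

[13] P. Zanardi, Phys. Lett. A **258**, 77 (1999); C. Read, E. Serrano-Ensástiga, and J. Martin, Quantum **9**, 1661 (2025).

[14] L. Viola and E. Knill, Phys. Rev. Lett. **94**, 060502 (2005); L. F. Santos and L. Viola, Phys. Rev. Lett. **97**, 150501 (2006).

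[15] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[16] S. Kotler *et al.*, Nature **473**, 61 (2011).

[17] J. Sanz *et al.*, Phys. Rev. Lett. **128**, 013201 (2022); arXiv:1912.06041.

[18] M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. **105**, 095302 (2010).
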